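# A Vitali argument for the continuity of measurable representations and homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsova proved that a unitary representation of a locally compact group, on a Hilbert space of any dimension, is continuous if it is measurable for the weak operator topology. Banakh extended this to Haar measurable homomorphisms into arbitrary topological groups. We prove both theorems in about a page, in ZFC, using only the well-ordering principle and the basic properties of Haar measure. The proof needs no theorem on nonmeasurable unions, no structure theory, and no reduction to metrizable groups. The same argument answers a question of Banakh on homomorphisms with the Baire property.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group. A map from $G$ to a topological space is *measurable* if the preimage of every open set is Haar measurable. The main theorem of [9] is the following.

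**Theorem A** (Kuznetsova). *Let $\pi$ be a unitary representation of a locally compact group $G$ on an arbitrary Hilbert space $\mathcal H$. If $\pi:G\to\mathcal L(\mathcal H)$ is measurable for the weak operator topology, then $\pi$ is strongly continuous.*

It is a special case of a later result [1, Theorem 1.1].

**Theorem B** (Banakh). *Every measurable homomorphism $\varphi:G\to H$ from a locally compact group to a topological group is continuous.*

### Previous results and proofs

Theorem B is classical for separable $H$. In that case, if $U$ is an open neighbourhood of the identity in $H$, countably many translates of $\varphi^{-1}(U)$ cover $G$. So $\varphi^{-1}(U)$ has positive measure, and the Steinhaus–Weil theorem gives continuity. For general $H$ no such countable cover is available, and the whole difficulty is to show that $\varphi^{-1}(U)$ is not null.

Lewin [10] treated locally compact abelian $H$, and Kleppner [8] treated all locally compact $H$. Kuznetsova [9] proved Theorem A in ZFC and Theorem B under Martin's axiom. Banakh [1] removed Martin's axiom.

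The two earlier ZFC proofs of Theorem A that I know both rest on the *Four Poles Theorem* [3, 4] or a strengthening of it. For Haar measure on a locally compact Polish group, this theorem says that a point-finite family of null sets with non-null union has a subfamily with nonmeasurable union.

* Kuznetsova splits the representation into a continuous and a singular part. She passes to Polish quotients using approximation by Lie groups and approximation of measurable sets by Baire sets. She then builds a point-finite family by transfinite recursion and Bessel's inequality, and applies her extension of the Four Poles Theorem to $\sigma$-compact groups.
* Banakh, who works with general $\sigma$-ideals, takes an invariant pseudometric on $H$ and obtains a $\sigma$-discrete cover from Stone's paracompactness theorem. He applies a strengthening of the Four Poles Theorem due to Banakh, Rałowski and Żeberski. Non-metrizable $G$ is reduced to the metrizable case by Tkachenko's factorization theorem.

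The difficulty can also be delegated to Fremlin's theorem [6] that measurable maps from a Radon measure space to an arbitrary metric space are Lusin measurable; compare the introduction of [12]. That theorem again depends on a nonmeasurable union theorem.

### What is new

The contribution of this note is a direct proof of Theorem B, and hence of Theorem A, which uses none of these tools. It rests on one observation: *every subgroup of every topological group has an approximate transversal that is an $F_\sigma$ set* (Section 2). If $\varphi^{-1}(U)$ were null, the preimage of a suitable such transversal would be a measurable Vitali set, which is impossible (Section 3). Metrizable and non-metrizable groups are treated at once.

The ideas behind the individual steps are old. The contradiction is Vitali's [16]. The use of a well-ordering to produce $F_\sigma$ sets goes back to Montgomery [11] and also underlies Stone's theorem [14]. Products of shrinking neighbourhoods are familiar from the Birkhoff–Kakutani metrization theorem. The last step is Stromberg's proof [15] of the Steinhaus–Weil theorem. All of these steps are proved in full below.

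Section 4, which is not needed for Theorems A and B, applies the same argument to Baire category. It answers Problem 1.7 of [1], which to my knowledge was open.

### Conventions

We write $e$ for the identity of any group, and $\mu$ for a left Haar measure on $G$. We use only the following standard facts (see [2]). The measure $\mu$ is left invariant, finite on compact sets, and positive on nonempty open sets. On an open $\sigma$-compact subgroup it is inner regular with respect to compact sets and outer regular with respect to open sets. These facts hold for both conventions for Haar measure considered in [9], so the proof covers both.

## 2. Approximate transversals

**Lemma.** *Let $H$ be a topological group, $\Lambda$ any subgroup of $H$, and $U$ a neighbourhood of $e$. Then there is an $F_\sigma$ set $D\subseteq H$ such that*
$$\Lambda D=H\qquad\text{and}\qquad \Lambda\cap DD^{-1}\subseteq U .$$

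*Proof.* Choose symmetric open neighbourhoods $V_0,V_1,\dots$ of $e$ with $V_0^2\subseteq U$ and $V_{n+1}^2\subseteq V_n$. Put
$$W_n=V_n\cdots V_2V_1\quad(n\ge1),\qquad W=\bigcup_{n\ge1}W_n .$$
By induction $V_nW_n\subseteq V_0$. So $W$ is an open neighbourhood of $e$ contained in $V_0$, and $WW^{-1}\subseteq U$.

Well-order $H$. For $x\in H$, let $m(x)$ be the least $s\in H$ with $x\in\Lambda Ws$. It exists because $s=x$ qualifies. Clearly $m(\lambda x)=m(x)$ for all $\lambda\in\Lambda$. Define
$$D=\{x\in H: x\in W\,m(x)\}.$$

Every $x\in H$ can be written as $x=\lambda y$ with $\lambda\in\Lambda$ and $y\in W\,m(x)=W\,m(y)$. Hence $\Lambda D=H$. If $x,y\in D$ and $xy^{-1}\in\Lambda$, then $m(x)=m(y)$, so $xy^{-1}\in WW^{-1}\subseteq U$.

Finally, $D$ is the union of the sets $D_n=\{x: x\in W_n\,m(x)\}$. To prove that $D$ is $F_\sigma$, it suffices to show that $\overline{D_n}\subseteq D$. Let $z\in\overline{D_n}$. The open neighbourhood $(V_{n+1}z)\cap(\Lambda W\,m(z))$ of $z$ contains some $x\in D_n$. Then
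$$x\in\Lambda W\,m(z)\qquad\text{and}\qquad z\in V_{n+1}x\subseteq V_{n+1}W_n\,m(x)\subseteq W\,m(x).$$
The first relation gives $m(x)\le m(z)$, and the second gives $m(z)\le m(x)$. So $m(x)=m(z)$, and the second relation now says that $z\in D$. ∎

## 3. Proofs of Theorems A and B

**Proof of Theorem B.** Let $K$ be a compact symmetric neighbourhood of $e$ in $G$. It suffices to prove continuity at $e$. We may therefore replace $G$ by the open $\sigma$-compact subgroup $\bigcup_nK^n$, on which $\mu$ is regular. Let $U$ be an open neighbourhood of $e$ in $H$, and put $N=\varphi^{-1}(U)$.

*Step 1: $\mu(N)>0$.* Suppose that $\mu(N)=0$. Since $\mu(K)>0$, we can choose successively
$$g_j\in K\setminus\bigcup_{i<j}g_iN\qquad(j=1,2,\dots).$$
Let $\Gamma$ be the countable subgroup generated by the $g_j$. Take $D$ from the Lemma for $\Lambda=\varphi(\Gamma)$, and put $E=\varphi^{-1}(D)$. Since $D$ is $F_\sigma$, the set $E$ is measurable. The two properties of $D$ pull back to
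$$\Gamma E=G\qquad\text{and}\qquad\Gamma\cap EE^{-1}\subseteq N.\tag{1}$$

Countably many left translates of $E$ cover $G$, so $E$ contains a compact set $C$ with $\mu(C)>0$. The sets $g_jC$ are pairwise disjoint. Indeed, if $g_iC$ met $g_jC$ with $i<j$, then $g_i^{-1}g_j\in\Gamma\cap EE^{-1}\subseteq N$, contrary to the choice of $g_j$. All these sets lie in the compact set $KC$. Thus
$$\infty=\sum_{j}\mu(g_jC)\le\mu(KC)<\infty,$$
a contradiction.

*Step 2: continuity.* By Step 1 and regularity, there are a compact set $L\subseteq N$ and an open set $O\supseteq L$ with $\mu(O)<2\mu(L)$. By compactness of $L$, there is a neighbourhood $Q$ of $e$ with $QL\subseteq O$. For $g\in Q$, the sets $gL$ and $L$ both lie in $O$ and both have measure $\mu(L)$, so they meet. Hence $Q\subseteq LL^{-1}$ and $\varphi(Q)\subseteq UU^{-1}$. The sets $UU^{-1}$ form a neighbourhood base at $e$ in $H$, so $\varphi$ is continuous. ∎

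**Proof of Theorem A.** We recall why the unitary group $\mathcal U(\mathcal H)$ is a topological group in the weak operator topology. For unitaries $A,A_0,B,B_0$ and $\xi\in\mathcal H$,
$$\|(A-A_0)\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\langle A\xi,A_0\xi\rangle ,$$
so the weak and strong operator topologies agree on $\mathcal U(\mathcal H)$. Inversion $A\mapsto A^*$ is weakly continuous. Multiplication is strongly continuous because
$$\|(AB-A_0B_0)\xi\|\le\|(B-B_0)\xi\|+\|(A-A_0)B_0\xi\| .$$
The hypothesis says that $\pi$ is a measurable homomorphism into this topological group, so Theorem B applies. ∎

**Remark.** Measurability of the individual coefficients $g\mapsto\langle\pi(g)\xi,\eta\rangle$ does not imply continuity, as the translation representation of $\mathbb R$ on $\ell^2(\mathbb R)$ shows [9]. The stronger hypothesis is needed to make $E$ measurable. In this example $\pi(\mathbb R)$ is discrete, and for small $U$ the set $E$ is a classical Vitali set: it meets each coset of $\Gamma$ exactly once.

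## 4. The category analogue

A map is *BP-measurable* if the preimage of every open set has the Baire property. A space is *Čech-complete* if it is homeomorphic to a $G_\delta$ subset of a compact Hausdorff space.

Banakh [1, Theorem 1.3] proved that BP-measurable homomorphisms on a Čech-complete group are continuous if the group is $\omega$-narrow, that is, covered by countably many translates of each nonempty open set. He asked whether this last assumption can be dropped [1, Problem 1.7]. It can.

**Theorem C.** *Let $G$ be a topological group that is either Čech-complete, or metrizable and Baire. Then every BP-measurable homomorphism $\varphi$ from $G$ to a topological group $H$ is continuous.*

We use two classical facts.

* Čech-complete spaces are Baire spaces [5, §3.9].
* Pettis's theorem: if a subset $A$ of a topological group is nonmeagre and has the Baire property, then $AA^{-1}$ is a neighbourhood of $e$ ([13]; see [7, Theorem 9.9]).

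*Proof.* First, there are open neighbourhoods $O_1,O_2,\dots$ of $e$ such that every sequence with $g_j\in O_j$ has a cluster point in $G$. If $G$ is metrizable, take the balls of radius $1/j$ about $e$. If $G$ is Čech-complete, write $G=\bigcap_jZ_j$ with each $Z_j$ open in a compact Hausdorff space $X$. Choose decreasing open neighbourhoods $P_j$ of $e$ in $X$ with $\overline{P_j}\subseteq Z_j$, and put $O_j=P_j\cap G$. A sequence with $g_j\in O_j$ has a cluster point in $X$, and this point lies in $\bigcap_j\overline{P_j}\subseteq G$.

Let $U$ be an open neighbourhood of $e$ in $H$, and suppose that $N=\varphi^{-1}(U)$ is meagre. Since $G$ is Baire, we can choose
$$g_j\in O_j\setminus\bigcup_{i<j}g_iN\qquad(j=1,2,\dots).$$
Define $\Gamma$ and $E$ as in Section 3. Then $E$ has the Baire property and satisfies (1). Since $\Gamma$ is countable and $\Gamma E=G$, the set $E$ is nonmeagre. By Pettis's theorem, there is a neighbourhood $Q$ of $e$ with $Q^{-1}Q\subseteq EE^{-1}$.

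Let $g$ be a cluster point of $(g_j)$, and pick $i<j$ with $g_i,g_j\in gQ$. Then $g_i^{-1}g_j\in\Gamma\cap EE^{-1}\subseteq N$, contrary to the choice of $g_j$.

Hence $N$ is nonmeagre. By Pettis's theorem again, $NN^{-1}$ is a neighbourhood of $e$, and $\varphi$ maps it into $UU^{-1}$. So $\varphi$ is continuous. ∎
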